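# Spontaneous magnetization and the zero-energy density of states in the two-dimensional random bond Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order parameter of Ziegler's disorder dominated phase measures the density of fermion states at zero energy. We relate this density to the spontaneous magnetization without approximation, for any stationary ergodic law of ferromagnetic bonds on the square lattice. It is bounded by the Edwards–Anderson order parameter, and it is positive if and only if the model and its Kramers–Wannier dual are both magnetized. For independent bonds it therefore vanishes at every temperature and every disorder strength. For suitably correlated bonds it is positive on a whole interval of temperatures. We also obtain the magnetization of the selfconsistent theory in closed form throughout the disorder dominated phase. It is strictly positive, contrary to an earlier calculation.

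## 0. Introduction

We consider Ising spins on $\mathbb Z^2$ with the Hamiltonian
$$\mathcal H=-\sum_{e=xy}K_e\,\sigma_x\sigma_y,\qquad K_e=\beta J_e .$$
The bonds $0<J_e<\infty$ are random, and their law is stationary and ergodic under lattice translations. No moment condition is imposed. A bar denotes the disorder average.

The model is a theory of free Majorana fermions with a random mass. The renormalization group predicts that weak disorder produces only logarithmic corrections [3]. Ziegler [2] found instead an intermediate phase around the critical point. Its order parameter $\eta$ is proportional to the density of fermion states at zero energy. Braak [1] studied the magnetism of this phase in an $N=\infty$ approximation, to second order in $\eta$ and close to the ferromagnetic boundary. He obtained exponentially decaying spin correlations, with a correlation length of order $\eta^{-2}$, and a magnetization which jumps to zero. The rest of the phase and the Edwards–Anderson order parameter were left open.

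The density of states was later disputed [4]. Bocquet, Serban and Zirnbauer [5] argued that it vanishes at zero energy for weak disorder, and that Ziegler's rigorous lower bound concerns another symmetry class. Read and Ludwig [6] used positivity of the Ising weights to argue against a metallic phase. Their work is the closest to ours in spirit, but absence of a metal does not bound the density of states. Numerical results for a related network model are in [7]. The rigorous literature contains continuity of the energy [8], results at self-dual points [9], and recent preprints proving convergence of interfaces to SLE for sufficiently weak independent disorder [10]. To our knowledge, these results do not decide whether $\eta$ vanishes at arbitrary disorder strength, or what $\eta\ne0$ implies for the spins.

This article answers both questions. In section 1 the density of states is identified with the spontaneous staggered polarization of a six-vertex model. Section 2 contains the main result: the density is positive exactly when order and dual order coexist. In particular, a phase with $\eta\neq0$ is necessarily magnetized. Section 3 shows that the phase is absent for independent bonds and present for certain correlated ones. In section 4 we return to the approximation of [1], compute the magnetization for all $\eta$, and locate the origin of the discrepancy.

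The passage from two Ising copies to a network model and a six-vertex model is known [6,11,12]. We derive the form that we need. The Griffiths inequalities and the basic properties of the random cluster (FK) representation [13] are used freely.

## 1. The order parameter as a staggered polarization.

Regard $\mathbb Z^2$ as a subset of $\mathbb C$. Each site carries four orthonormal states $|x,k\rangle$, $k=0,\dots,3$, and we extend the label to all integers by $|x,k+4\rangle=-|x,k\rangle$. Put
$$R|x,k\rangle=|x,k+1\rangle,\qquad F|x,k\rangle=|x+i^k,k+2\rangle,\qquad T|x,k\rangle=t_eF|x,k\rangle. \tag{1}$$
Here $e$ is the bond from $x$ to $x+i^k$ and $t_e=\tanh K_e$. Note that $R^4=F^2=-1$. The antisymmetric matrix
$$H=V+T,\qquad V=R+R^2+R^3=(1+R)(1-R)^{-1} \tag{2}$$
is the kernel of the four-fermion action (1) of [1] for $N=1$, written in the basis $(\xi_3,\xi_1,-\xi_4,-\xi_2)$.

The matrix $U=-R(1-T)(1+T)^{-1}$ is orthogonal. With $\cos\theta_e=1/\cosh 2K_e$ and $\sin\theta_e=\tanh 2K_e$ we have
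$$U|x,k\rangle=-\cos\theta_e\,|x,k+1\rangle-\sin\theta_e\,|x+i^k,k-1\rangle, \tag{3}$$
$$(1-R)H=(1-U)(1+T). \tag{4}$$
For a square box $\Lambda$, define $U_\Lambda$ by setting $t_e=0$ on the bonds leaving $\Lambda$. Write its eigenvalues as $e^{iE}$, $|E|\le\pi$. The ergodic theorem, applied to the traces of powers of $U_\Lambda$, shows that the distribution of $E$ converges almost surely to a nonrandom probability measure $\nu$. We define
$$\mathcal N(E)=\nu([-E,E]),\qquad \eta_0=\lim_{E\downarrow0}\frac{\pi\,\mathcal N(E)}{E}. \tag{5}$$
Existence of this limit is shown below.

The singular values of $1-R$ are $2\sin\frac\pi8$ and $2\cos\frac\pi8$, and those of $1+T$ lie in $[1,\sqrt2]$. By (4), the ordered singular values of $H$ and of $1-U$ in a box agree up to a factor 2. Hence the mean diagonal element of $(H+\epsilon)^{-1}$ tends to zero with $\epsilon$ if and only if $\eta_0=0$. This diagonal element is what generates the term $\eta$ in [1]. So $\eta_0>0$ is the exact definition of the disorder dominated phase.

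A *corner* $c=(x,v)$ consists of a site and an adjacent face. We identify $|x,k\rangle$ with the corner at $x$ between the directions $i^{k-1}$ and $i^k$, and draw it as an arrow from $x+i^{k-1}/2$ to $x+i^k/2$. The first term of (3) is then a left turn, which keeps the site. The second is a right turn, which keeps the face.

Put spins $s_x=\pm1$ on the sites of $\Lambda$ and $s^*_v=\pm1$ on its faces, with $s^*=1$ outside. A bond $e=xy$ of $\Lambda$ with adjacent faces $v,w$ has the weight
$$\begin{array}{c|cc} & s^*_v=s^*_w & s^*_v\ne s^*_w\\ \hline s_x=s_y & 1&\sin\theta_e\\ s_x\neq s_y&\cos\theta_e&0\end{array} \tag{6}$$
Let $\mathbf E_\Lambda$ be the resulting expectation, for fixed bonds. For $c=(x,v)$ put $\tau_c=s_xs^*_v$. A set used as a subscript of a spin denotes the product over that set.

**Lemma 1.** *We have $\det(1-U_\Lambda)\ge1$. The real antisymmetric matrix $A=(1+U_\Lambda)(1-U_\Lambda)^{-1}$ satisfies*
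$$\mathbf E_\Lambda\,\tau_S=\det A_S \tag{7}$$
*for every set $S$ of corners, where $A_S$ is the principal submatrix.*

*Proof.* For a diagonal matrix $D$, expand $\det(1-DU_\Lambda)$ into families of disjoint directed cycles of corners. Each cycle contributes minus the product of its matrix elements.

Two passages through the midpoint of one bond do not cross. After rounding its turns, a cycle is therefore a simple closed curve. Its numbers of left and right turns differ by $\pm4$, so its length is even and $k$ changes by $\pm4$ along it. By (3), the product of its elements of $U_\Lambda$ is nonpositive. Thus every family has a nonnegative weight, multiplied by $\prod D_c$ over the occupied corners. The empty family gives $\det(1-U_\Lambda)\geq1$. This remains true when further $t_e$ vanish.

Set $\tau_c=-1$ on the occupied corners and $\tau_c=1$ on the others. An even number of corners is occupied around each bond. Hence $\tau_{(x,v)}=s_xs^*_v$ for a unique pair $(s,s^*)$ with $s^*=1$ outside. The possible weights at a bond are $1$ for no passage, $\cos\theta_e$ or $\sin\theta_e$ for one passage, and $\cos^2\theta_e+\sin^2\theta_e=1$ for two. These are the weights (6), so
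$$\frac{\det(1-DU_\Lambda)}{\det(1-U_\Lambda)}=\mathbf E_\Lambda\prod_{c:\,\tau_c=-1}D_c . \tag{8}$$
Take $D=1-2\Pi$, where $\Pi$ projects on $S$. The left side becomes $\det(1+\Pi(A-1))=\det A_S$. ∎

In particular $\mathbf E_\Lambda\tau_c\tau_d=A_{cd}^2\le1$ for $c\ne d$.

For a box $B\subset\Lambda$, let $\Phi_B$ be the sum of $\tau_c$ over the $n_B=4|B|$ corners at its sites. This is the staggered polarization. Expanding $e^{h\tau}=\cosh h+\tau\sinh h$ and using (7), we get
$$P_{B,\Lambda}(h):=\frac1{n_B}\log\mathbf E_\Lambda e^{h\Phi_B}=\frac1{n_B}\log\det(\cosh h+\sinh h\,A_B).$$
Therefore, for $h>0$,
$$P'_{B,\Lambda}(h)=\frac1{n_B}\operatorname{Tr}g_h(iA_B),\qquad g_h(\lambda)=\frac{(1+\lambda^2)\tanh h}{1+\lambda^2\tanh^2h}. \tag{9}$$
This derivative is the mean of $\Phi_B/n_B$ in the field $h$. It is nondecreasing in $h$ and lies in $[0,1]$.

For $B=\Lambda$ the eigenvalues of $A$ are $i\cot(E/2)$, and so
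$$P'_{\Lambda,\Lambda}(h)\longrightarrow p(h)=\int\frac{\sinh 2h}{\cosh 2h-\cos E}\,\nu(dE). \tag{10}$$
By bounded convergence, $P_{\Lambda,\Lambda}(h)\to P(h)=\int_0^hp$.

Since $p$ is monotone, $p(0+)$ exists. The integrand in (10) is the Poisson kernel. By Loomis' theorem [14], if the Poisson integral of a positive measure has a finite radial limit, then the symmetric derivative of the measure with respect to $dE/2\pi$ exists and equals that limit. Hence (5) exists and
$$\eta_0=p(0+).$$

## 2. The spontaneous magnetization in the disorder dominated phase.

The dual ferromagnet has spins $\mu_v$ on the faces, with couplings given by $\sinh2K_e\sinh2K^*_e=1$. Let $m_x=\langle\sigma_x\rangle^+$ and $m^*_v=\langle\mu_v\rangle^+$ be the local magnetizations in the two infinite-volume plus states. Put
$$\mathcal M=\overline{m_x},\qquad \mathcal M^*=\overline{m^*_v},\qquad q=\overline{m_x^2},\qquad q^*=\overline{(m_v^{*})^2}.$$
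Thus $q$ is the Edwards–Anderson order parameter.

**Theorem 1.** *For every stationary ergodic law of ferromagnetic bonds and every temperature,*
$$\eta_0\ \le\ \frac14\sum_{v\sim0}\overline{(m_0\,m^*_v)^2}\ \le\ \min(q,q^*), \tag{11}$$
*where the sum runs over the four faces at the origin. Moreover, $\eta_0>0$ if and only if $\mathcal M>0$ and $\mathcal M^*>0$.*

In particular $\mathcal M\ge q\ge\eta_0$. Since $\langle\sigma_0\sigma_x\rangle^+\ge m_0m_x$, the spatial mean of the averaged spin correlation is at least $\eta_0^2$. The correlation therefore cannot decay to zero when $\eta_0>0$.

The upper bound rests on a correlation inequality.

**Lemma 2.** *Under $\mathbf E_\Lambda$, the field $s$ has the law of the product $\sigma\sigma'$ of two independent Ising models with free boundary conditions. The field $s^*$ has the law of the product $\mu\mu'$ of two independent dual models with plus boundary conditions. For any set $X$ of sites and any set $Y$ of inner faces,*
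$$0\le\mathbf E_\Lambda[s_Xs^*_Y]\le\mathbf E_\Lambda[s_X]\;\mathbf E_\Lambda[s^*_Y]. \tag{12}$$

*Proof.* Join each face of $Y$ to the exterior by a dual path, and let $\Gamma$ be the set of bonds crossed an odd number of times. Let $K^\Gamma$ be $K$ with its sign reversed on $\Gamma$. This is the disorder insertion of Kadanoff and Ceva [15]. We claim that
$$\mathbf E_\Lambda[s_Xs^*_Y]=\Big(\frac1{Z_\Lambda}\sum_\sigma\sigma_X\,e^{\sum K^\Gamma_e\sigma_x\sigma_y}\Big)^2, \tag{13}$$
where $Z_\Lambda$ is the free Ising partition function.

Write the square as a sum over $\sigma,\sigma'$ and put $s=\sigma\sigma'$. After division by $\cosh2K_e$, a bond has weight $\cos\theta_e$ if $s_x\ne s_y$. Otherwise it has weight $1\pm\sin\theta_e\,\sigma_x\sigma_y$, with the minus sign on $\Gamma$. The sum over $\sigma$ selects even subgraphs, which are the domain walls of a configuration $s^*$. The signs multiply to $s_Y^*$. This proves (13), and $Y=\emptyset$ gives the law of $s$. Duality exchanges $\cos\theta_e$ and $\sin\theta_e$, so the same computation on the dual graph gives the law of $s^*$.

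Now insert into (13) the FK expansion
$$e^{\pm K\sigma_x\sigma_y}=e^{-K}+2\sinh K\;\mathbf 1\{\sigma_x\sigma_y=\pm1\},$$
and call a bond open when the second term is chosen. The constraints on the open bonds are solvable exactly when every open circuit encloses an even number of faces of $Y$. Call this event $\mathcal D$. On $\mathcal D$ there are two solutions per cluster. The sum of $\sigma_X$ over the solutions vanishes unless every cluster contains an even number of sites of $X$. Call this event $\mathcal C$.

The bracket in (13) thus has modulus at most $\phi_\Lambda(\mathcal C\cap\mathcal D)$, where $\phi_\Lambda$ is the free FK measure. Since $\mathcal C$ is increasing and $\mathcal D$ is decreasing, the FKG inequality bounds this by $\phi_\Lambda(\mathcal C)\phi_\Lambda(\mathcal D)$. The cases $Y=\emptyset$ and $X=\emptyset$ of the same expansion give $\phi_\Lambda(\mathcal C)^2=\mathbf E_\Lambda s_X$ and $\phi_\Lambda(\mathcal D)^2=\mathbf E_\Lambda s^*_Y$. ∎

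*Proof of (11).* For $h>0$, the function $e^{h\Phi_\Lambda}$ is a combination of products $s_Xs^*_Y$ with nonnegative coefficients. By Lemma 2,
$$P_{\Lambda,\Lambda}(h)\le Q_\Lambda(h):=\frac1{n_\Lambda}\log\Big\langle\exp\Big(h\sum_{(x,v)}\sigma_x\sigma'_x\mu_v\mu'_v\Big)\Big\rangle,$$
where the four models on the right are independent. The derivative $Q'_\Lambda(h)$ is the mean over corners of $\langle\sigma_x\sigma'_x\mu_v\mu'_v\rangle_h$, computed in a ferromagnet with four-spin couplings $h$.

Fix an integer $L\ge1$ and a corner $(x,v)$ at distance greater than $L+2$ from the boundary. By the second Griffiths inequality, its expectation can only increase when all spins outside $x+[-L,L]^2$ are frozen to $+1$. At most $4(2L+1)^2\le36L^2$ four-spin terms then remain. Each has covariance at most 1 with the observable. Switching off $h$ therefore changes the expectation by at most $36L^2h$, and at $h=0$ the four models decouple.

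Let $q_L$ be the middle expression of (11), with the magnetizations computed in $[-L,L]^2$ under plus boundary conditions. Averaging over the disorder, integrating in $h$ and letting $\Lambda$ grow, we obtain
$$P(h)\le q_Lh+18L^2h^2 . \tag{14}$$
Divide by $h$, let $h\to0$, and then let $L\to\infty$. This gives (11). ∎

The argument also controls finite energies. The inequality $\cosh E-\cos E\le E\sinh E$ and (10) give $\mathcal N(E)\le E\,p(E/2)\le E$. Since $hp(h)\le P(2h)$, (14) yields
$$\mathcal N(E)\le 2q_LE+36L^2E^2\qquad\text{for all }L\ge1. \tag{15}$$

For the converse we need long range order in the free state $\langle\cdot\rangle^0$. For homogeneous bonds the next lemma is due to Aizenman, Duminil-Copin and Sidoravicius [16]. Their argument is adapted to random bonds in the appendix.

**Lemma 3.** *If $\mathcal M>0$, then along growing boxes $B$,*
$$\liminf_{B}\ |B|^{-2}\sum_{x,y\in B}\overline{\langle\sigma_x\sigma_y\rangle^0}>0. \tag{16}$$

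*End of the proof of Theorem 1.* By (11), $\eta_0>0$ implies $\mathcal M,\mathcal M^*>0$. Suppose now that $\mathcal M,\mathcal M^*>0$ and $\eta_0=0$. We derive a contradiction.

Average $\mathbf E_\Lambda$ over the disorder and over a uniform choice of origin in $\Lambda$. Let $\mathbb E$ be a subsequential limit as $\Lambda$ grows. It is a translation invariant law of $(s,s^*)$. By Lemma 2 and the monotone convergence of free and plus correlations,
$$\mathbb E\,s_X=\overline{(\langle\sigma_X\rangle^0)^2},\qquad\mathbb E\,s^*_Y=\overline{(\langle\mu_Y\rangle^+)^2}. \tag{17}$$

*Step 1: $\tau$ has no long range order.* Cutting the $|\partial B|$ bonds which leave a box $B\subset\Lambda$ changes $U_\Lambda$ by a matrix of rank at most $2|\partial B|$. By the resolvent identity, the same bound holds for the change of $A_B$. The eigenvalue counting function of $iA_B$ then changes by at most this rank. The total variation of $g_h$ is at most $2\coth h$, so (9) gives
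$$|P'_{B,\Lambda}(h)-P'_{B,B}(h)|\le\frac{|\partial B|}{|B|}\coth h .$$
Both derivatives lie in $[0,1]$. Hence $\overline{P_{B,\Lambda}(h)}\to P(h)$ as $B$ grows, uniformly in $\Lambda\supset B$.

The law of $\Phi_B$ is symmetric and $|\Phi_B|\le n_B$. Jensen's inequality applied to $e^{h|\Phi_B|}$ gives
$$\mathbf E_\Lambda(\Phi_B/n_B)^2\le\mathbf E_\Lambda|\Phi_B|/n_B\le\frac{P_{B,\Lambda}(h)}h+\frac{\log2}{hn_B}.$$
Pass to $\mathbb E$, let $B$ grow, and then let $h\to0$. Since $P(h)/h\to\eta_0=0$,
$$n_B^{-2}\sum_{c,d\in B}\mathbb E\,\tau_c\tau_d\longrightarrow0. \tag{18}$$

*Step 2: neither has any odd product of $\tau$'s.* Fix a face $v$. Multiplying along a path of corners from the site $0$ to $v$ gives $s_0s_v^*=\tau_S$ with $|S|$ odd. If $S+x$ and $S+y$ are disjoint, then (7) gives
$$\mathbf E_\Lambda\,\tau_{S+x}\tau_{S+y}=\big(\operatorname{Pf}A_{(S+x)\cup(S+y)}\big)^2.$$
Since $|S|$ is odd, every pairing in the Pfaffian contains a pair joining the two translates. All entries of $A$ are bounded by 1. Thus, with a constant depending only on $|S|$,
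$$\mathbf E_\Lambda\,\tau_{S+x}\tau_{S+y}\le C\sum_{c\in S+x}\ \sum_{d\in S+y}\mathbf E_\Lambda\,\tau_c\tau_d .$$
This inequality passes to $\mathbb E$. All terms in (18) are nonnegative, so (18) for a slightly enlarged box shows that
$$|B|^{-1}\sum_{x\in B}s_xs^*_{v+x}\longrightarrow0\quad\text{in }L^2.$$
By the ergodic theorem, $\mathbb E[s_0s^*_v\mid\mathcal I]=0$ for every $v$, where $\mathcal I$ is the $\sigma$-field of translation invariant events.

*Step 3: the contradiction.* Let $\hat s$ and $\hat s^*$ be the spatial means of $s$ and $s^*$. They exist in $L^2$ and are $\mathcal I$-measurable. Averaging the last identity over $v$ gives $\hat s\,\hat s^*=0$ almost surely.

By (16), (17) and the Cauchy–Schwarz inequality, $\mathbb E\,\hat s^2>0$. By (17), $\mathbb E\,\hat s^*=q^*>0$.

Let $m^*_{v,L}$ be the plus magnetization in a box of radius $L$ around $v$. For distant $v,w$, the Griffiths inequality gives $\langle\mu_v\mu_w\rangle^+\le m^*_{v,L}m^*_{w,L}$. Ergodicity of the bonds then yields
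$$\mathbb E\,(\hat s^*)^2\le\Big(\overline{(m^*_{v,L})^2}\Big)^2\longrightarrow(q^*)^2\qquad(L\to\infty).$$
So $\hat s^*=q^*$ almost surely. This forces $\hat s=0$, contradicting $\mathbb E\,\hat s^2>0$. ∎

## 3. Independent and correlated bonds.

A law of the bonds is *positively associated* if any two bounded increasing functions of them have nonnegative covariance. Examples are independent bonds, with possibly different laws in the two directions, and the layered bonds of McCoy and Wu.

**Theorem 2.** *If the bonds are also positively associated, then $\eta_0=0$ at every temperature, including the critical one. More precisely,*
$$\lim_{E\downarrow0}\ \sup_{\beta>0}\ \frac{\mathcal N(E)}E=0 .$$

We use two published results on translation invariant bond percolation on $\mathbb Z^2$.

(a) If every bond has an almost surely positive conditional probability of being open, given all the others, then there is at most one infinite cluster [17].

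(b) Under a positively associated law, it is impossible that both the configuration and its dual almost surely have a unique infinite cluster. This is due to Sheffield; see [18, Theorem 1.5].

*Proof.* Suppose that $\mathcal M,\mathcal M^*>0$, and let $\phi^0$ be the free infinite-volume FK measure. Since $\langle\sigma_x\sigma_y\rangle^0=\phi^0(x\leftrightarrow y)$, Lemma 3 shows that $\overline{\phi^0}$ has an infinite cluster with positive probability. The dual of $\phi^0$ is the wired measure of the dual model. So $\mathcal M^*>0$ gives an infinite dual cluster with positive probability.

For fixed bonds, $\phi^0$ is tail trivial; the proof in [13, Chapter 4] does not use homogeneity. By ergodicity of the bonds, both infinite clusters therefore exist almost surely. Each is unique by (a).

The measure $\phi^0$ is positively associated and stochastically increasing in the bonds. For increasing local events $\mathcal A,\mathcal B$ we thus have
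$$\overline{\phi^0(\mathcal A\cap\mathcal B)}\ge\overline{\phi^0(\mathcal A)\,\phi^0(\mathcal B)}\ge\overline{\phi^0(\mathcal A)}\;\;\overline{\phi^0(\mathcal B)}.$$
So $\overline{\phi^0}$ is positively associated, which contradicts (b). Hence $\mathcal M\mathcal M^*=0$, and $\eta_0=0$ by Theorem 1.

For the uniformity, note that the Fourier coefficients of $\nu$ are continuous in $\beta\in[0,\infty]$. The same is then true of $p(h)$ for each $h>0$. At both endpoints $U^4=-1$, so $p(0+)=0$ there as well. By Dini's theorem, $p(h)\downarrow0$ uniformly in $\beta$. Finally, $\mathcal N(E)\le E\,p(E/2)$. ∎

Without association the phase can occur, however weak the disorder. Let $K_c=\frac12\log(1+\sqrt2)$.

**Theorem 3.** *For any $0<J_1<J_2$ there is a stationary ergodic law of bonds with values in $\{J_1,J_2\}$ such that $\eta_0>0$ exactly for $K_c/J_2<\beta<K_c/J_1$.*

The idea of producing coexistence by a hierarchy of widening corridors comes from the percolation examples of Häggström and Mester [19].

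*Proof.* For $k\ge3$ put $\ell_k=2^k$ and $d_k=2^{k^2}$. Level $k$ consists of parallel infinite stripes of width $\ell_k$ whose central lines are $d_k$ apart. The stripes are alternately red and blue. They are horizontal for even $k$ and vertical for odd $k$. Each level is shifted independently and uniformly over its period.

Since $\sum\ell_k/d_k<\infty$, the midpoint of a bond lies in finitely many stripes. The bond takes the colour of the stripe of highest level among them, and is red if there is none. Red bonds have strength $J_2$ and blue bonds have strength $J_1$. This law is stationary.

The sum $\sum_k\sum_{j\ge k+2}(4d_{k+1}+\ell_j)/d_j$ is finite. So almost surely, for all large $k$, the square $[-2d_{k+1},2d_{k+1}]^2$ meets no stripe of level $k+2$ or higher.

For large $k$ the origin lies between a red and a blue stripe of level $k$. Let $\Sigma_k$ be the central half of the red one. Let $\mathcal R_k$ be the shortest rectangle in $\Sigma_k$ which contains both $\Sigma_k\cap\Sigma_{k-1}$ and $\Sigma_k\cap\Sigma_{k+1}$. The $\ell_k/4$-neighbourhood of $\mathcal R_k$ lies in a red stripe of level $k$. It runs from the gap of level $k+1$ containing the origin into the adjacent red stripe, and it meets no stripe of higher level. It is therefore entirely red.

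Let $\beta J_2>K_c$. If $\mathcal R_k$ has no open crossing in its long direction, then some dual site in it has a dual open path to distance $\ell_k/8$. The dual model is homogeneous and subcritical in this region. Such a path has probability at most $e^{-c\ell_k}$, even under wired dual boundary conditions [18, Theorem 1.2].

Since $\sum d_{k+1}^2e^{-c\ell_k}<\infty$, all but finitely many $\mathcal R_k$ are crossed, $\phi^0$-almost surely. Consecutive crossings meet in $\Sigma_k\cap\Sigma_{k+1}$, so there is an infinite cluster. For $\beta J_1<K_c$, the blue stripes give an infinite dual cluster in the same way.

These properties hold for almost every bond configuration, simultaneously for all such $\beta$. They therefore hold in almost every ergodic component of the law. Choose one such component. On the stated interval it has $\mathcal M,\mathcal M^*>0$. Outside the interval, comparison with the pure model shows that one of the two vanishes. Theorem 1 completes the proof. ∎

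## 4. The spontaneous magnetization in the selfconsistent theory.

Theorem 1 is opposite to the conclusion of [1]. We now show that the selfconsistent theory is also magnetized when $\eta\ne0$.

Let $S$ be a path of corners from $0$ to $x$. Lemmas 1 and 2, together with (4) and $1+V=2(1-R)^{-1}$, give the exact identity
$$\langle\sigma_0\sigma_x\rangle^2=\det A_S,\qquad A=V+(1-V)H^{-1}(1+V) \tag{19}$$
in any box with free boundary conditions. The bonds enter (19) only through the Green function $H^{-1}$.

The $N=\infty$ approximation of [1] replaces each Green function by its average
$$G'=(V+tF+\eta)^{-1},$$
where $t$ and $\eta$ solve the selfconsistency equations. We adopt this approximation without attempting to justify it. Accordingly, we define $S_\eta(n)^2$ as the determinant (19) with $H^{-1}$ replaced by $G'$ and with $x=(n,n)$. Its limit for $n\to\infty$ is the fourth power $\mathcal M_\eta^4$ of the magnetization. No further approximation is made.

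**Theorem 4.** *Let $0<t<1$ and $\eta\ne0$. Put*
$$a=1-t^2-\eta^2,\qquad b=2t,\qquad\gamma=4\eta\,(1+t^2+\eta^2),$$
*and let $\lambda_+>\lambda_-$ be the roots of $(\lambda-a^4)(\lambda-b^4)=\gamma^2\lambda$. Then*
$$\mathcal M_\eta^4=\lim_{n\to\infty}S_\eta(n)^2=\frac{\lambda_+-a^4}{\sqrt{\lambda_+(\lambda_+-\lambda_-)}}\;>\;0 . \tag{20}$$

The proof is in the appendix. With $t_c=\sqrt2-1$, formula (20) has the following behaviour as $\eta\to0$.

- For $t>t_c$ it tends to $(1-a^4/b^4)^{1/2}$, the Onsager–Yang value. There is no jump at the ferromagnetic boundary of the phase.
- For $t=t_c$ it gives $\mathcal M_\eta\propto|\eta|^{1/8}$. At fixed $\eta\ne0$ there is no singularity at $t_c$.
- For $t<t_c$ it gives $\mathcal M_\eta^4\sim\gamma^2a^2(a^4-b^4)^{-3/2}$. The magnetization vanishes like $|\eta|^{1/2}$ at the paramagnetic boundary.

The difference from [1] can be located exactly. Write $z=\eta+tF$, which behaves as a complex number because $F^2=-1$. The replacement $T\to z$ turns $U$ into
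$$U_\eta=-R\,\frac{1-z}{1+z}=-R\,\frac{a-bF}{(1+\eta)^2+t^2}. \tag{21}$$
This is a scalar multiple of a matrix of the form (3). By (8) it describes the weights (6) in a staggered field. The determinant (19) is still the expectation of $s_0s_x$, and so it does not depend on the path $S$.

Inserting $s_0s_x$ reverses the sign of $\cos\theta$, that is of $a$, along a line of bonds. In (21) this is the substitution $z\to z/|z|^2$, or
$$t\to\frac t{t^2+\eta^2},\qquad\eta\to\frac\eta{t^2+\eta^2}. \tag{22}$$
Equation (22) of [1] uses $t\to1/t$ and leaves $\eta$ unchanged. The two rules agree only for $\eta=0$. Otherwise the rule of [1] inserts, in addition to the two spins, a defect line of length $n$. The decay rate computed there belongs to this line.

## Conclusions

For ferromagnetic bonds, the disorder dominated phase is precisely the region where the model and its dual are both ordered. Its order parameter is a lower bound for the Edwards–Anderson parameter and for the spontaneous magnetization. The phase is empty for independent bonds of any strength, and it can fill the interval between the two pure critical points for correlated bonds. The selfconsistent theory does produce such a phase for independent bonds, so it fails to describe $N=1$ in this respect. Its magnetization (20) is nevertheless positive, in agreement with Theorem 1.

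Two questions are not settled here. At the critical point of independent bonds we prove $\mathcal N(E)=o(E)$, whereas the renormalization group predicts $\mathcal N(E)\asymp E^2\log(1/E)$ [5]. By (15), any power law decay of $q_L$ would give $\mathcal N(E)=O(E^{1+c})$ for some $c>0$. Also, our proofs need nonnegative weights in (6), so they do not cover frustrated bonds.

## Appendix

**Proof of Lemma 3.** We follow [16]. In a box $\Lambda$ take two independent sourceless random currents, $n$ with plus and $n'$ with free boundary conditions. A current has the weight $\prod K_e^{n_e}/n_e!$. Call $e$ open if $n_e+n'_e>0$, and let $\mathbf P_\Lambda$ be the resulting law.

For a finite set $\Gamma$ of bonds, the mean of $\prod_{e\in\Gamma}(-1)^{n_e}$ equals $\langle\exp(-2\sum_\Gamma K_e\sigma_x\sigma_y)\rangle^+_\Lambda$, and similarly for $n'$. So the laws of the parities converge as $\Lambda$ grows. Given the parities, the bonds on which both currents are even are open independently, with probability $1-\cosh^{-2}K_e>0$. Thus $\mathbf P_\Lambda$ converges to a law $\mathbf P$, and $\overline{\mathbf P}$ is translation invariant. By (a) of section 3, it has at most one infinite cluster.

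The switching lemma for nested graphs [16, Section 2] gives
$$\mathbf P_\Lambda(x\leftrightarrow y\text{ inside }\Lambda)=\langle\sigma_x\sigma_y\rangle^+_\Lambda\langle\sigma_x\sigma_y\rangle^0_\Lambda .$$
Hence $\mathbf P(x\leftrightarrow y)\le\langle\sigma_x\sigma_y\rangle^0$. Apply the Cauchy–Schwarz inequality to the number of sites of $B$ in the unique infinite cluster. This gives
$$\Big(\overline{\mathbf P(0\leftrightarrow\infty)}\Big)^2\le|B|^{-2}\sum_{x,y\in B}\overline{\langle\sigma_x\sigma_y\rangle^0}. \tag{A1}$$
If (16) fails, there is therefore almost surely no infinite cluster.

Now let $e=xy$ be a bond. By the same switching lemma, $\langle\sigma_x\sigma_y\rangle_\Lambda^+-\langle\sigma_x\sigma_y\rangle_\Lambda^0$ is the normalized weight of the pairs in which $n$ has sources $x,y$, the current $n'$ has none, and $x,y$ are not connected inside $\Lambda$. In such a pair $n_e=0$, and $x$ is connected to the boundary. Setting $n_e=1$ is injective, removes the sources, and multiplies the weight by $K_e$. Thus
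$$0\le\langle\sigma_x\sigma_y\rangle^+-\langle\sigma_x\sigma_y\rangle^0\le K_e^{-1}\,\mathbf P(x\leftrightarrow\infty)=0 . \tag{A2}$$
The free and wired FK measures are stochastically ordered, and by (A2) they have the same one-bond marginals. So they coincide, and $\overline{\phi^0(0\leftrightarrow\infty)}=\mathcal M$. The argument for (A1), applied to $\overline{\phi^0}$, now bounds the right side of (A1) below by $\mathcal M^2$. Failure of (16) therefore implies $\mathcal M=0$. ∎

**Proof of Theorem 4.** Changing the sign of $\eta$ replaces $A$ by $-A^{\mathsf T}$, which leaves principal minors of even size unchanged. So let $\eta>0$, and put $D_\pm=(1\pm\eta)^2+t^2$. Then
$$a^2+b^2=D_+D_-,\qquad\gamma=\tfrac12(D_+^2-D_-^2).$$
By (21), $U_\eta$ is a strict contraction, and $A=(1+U_\eta)(1-U_\eta)^{-1}$.

Take the diagonal path $S$ formed by the corners $|(j,j),1\rangle$ and $|(j+1,j+1),3\rangle$, $0\le j<n$. Since $U_\eta$ changes the parity of $k$, the restriction of $A$ to odd $k$ is $(1+U_\eta^2)(1-U_\eta^2)^{-1}$. Let $X,Y$ be the unit translations, regarded as unimodular numbers after Fourier transformation, and put $\zeta=XY$. In the basis $k=1,3$, equations (1) and (21) give
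$$U_\eta^2=\frac1{D_+^2}\begin{pmatrix}u&-f^*\\ f&u^*\end{pmatrix},\qquad u=ab\,X^{-1}(1+\zeta),\quad f=a^2-b^2\zeta. \tag{A3}$$
Here the star denotes complex conjugation. We have $|u|^2+|f|^2=(a^2+b^2)^2$. With $\delta=\frac12(D_+^2+D_-^2)$, it follows that $\delta^2=\gamma^2+|u|^2+|f|^2$ and
$$\frac{1+U_\eta^2}{1-U_\eta^2}=\frac1{\delta-\operatorname{Re}u}\begin{pmatrix}\gamma+i\operatorname{Im}u&-f^*\\ f&\gamma-i\operatorname{Im}u\end{pmatrix}.$$

Restriction to the diagonal sites amounts to averaging over $X$ at fixed $\zeta$, that is, over the phase of $u$. The terms with $\operatorname{Im}u$ drop out, and $(\delta-\operatorname{Re}u)^{-1}$ averages to $(\delta^2-|u|^2)^{-1/2}$. The second corner of each block is shifted by one diagonal step, which replaces $f$ by $f_1=a^2\zeta^{-1}-b^2$. Hence $A_S$ is the block Toeplitz matrix $T_n(\varphi)$ with symbol
$$\varphi=w^{-1/2}\psi,\qquad\psi=\begin{pmatrix}\gamma&-f_1^*\\ f_1&\gamma\end{pmatrix},\qquad w=\gamma^2+|f_1|^2=\lambda_+|1-\kappa\zeta|^2, \tag{A4}$$
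where $\kappa=\sqrt{\lambda_-/\lambda_+}<1$.

We use two results from Basor and Ehrhardt [20, Section 2], who evaluated a dimer correlation by the same method. The first is the Szegő–Widom theorem. If $\chi$ is a smooth matrix symbol whose determinant has no zeros and winding number zero, then $\det T_n(\chi)/\mathsf G(\chi)^n$ converges to a constant $\mathsf E(\chi)$. Here $\mathsf G(\chi)$ is the geometric mean of $\det\chi$. The second states that, for a smooth traceless $2\times2$ symbol $Q$ and a smooth scalar function $\alpha$ with Fourier coefficients $\alpha_j$,
$$\mathsf E(e^{\alpha+Q})=\exp\Big(2\sum_{j\ge1}j\,\alpha_j\alpha_{-j}\Big)\,\mathsf E(e^Q). \tag{A5}$$

The symbol $\varphi$ takes values in $SU(2)$ and has positive trace. So $\mathsf G(\varphi)=1$, and $\varphi=e^Q$ with $Q$ smooth and traceless. For $\alpha=\frac12\log w$ we have $\alpha_{\pm j}=-\kappa^j/(2j)$. Thus (A5) gives
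$$\lim_{n\to\infty}S_\eta(n)^2=\mathsf E(\varphi)=(1-\kappa^2)^{1/2}\,\mathsf E(\psi). \tag{A6}$$

It remains to compute $\mathsf E(\psi)$. The determinant
$$\Delta_n=\det T_n(\psi)=\det\big(\gamma^2+T_n(f_1)^{\mathsf T}T_n(f_1)\big)$$
is tridiagonal. It satisfies $\Delta_0=1$, $\Delta_1=\gamma^2+b^4$ and
$$\Delta_n=(\gamma^2+a^4+b^4)\,\Delta_{n-1}-a^4b^4\,\Delta_{n-2}.$$
The characteristic roots are $\lambda_\pm$, and $\mathsf G(\psi)=\lambda_+$. Therefore
$$\mathsf E(\psi)=\frac{\Delta_1-\lambda_-}{\lambda_+-\lambda_-}=\frac{\lambda_+-a^4}{\lambda_+-\lambda_-}.$$
Together with (A6) this is (20). Finally, the polynomial $(\lambda-a^4)(\lambda-b^4)-\gamma^2\lambda$ is negative at $\lambda=\max(a^4,b^4)$, so $\lambda_+>a^4$. ∎
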